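\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.8in,includefoot]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\N}{\mathcal{N}}

\title{The exact generalized Tur\'an number for shorter cycles\\ of both parities in \(C_{2k}\)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex(n,C_m,C_{2k})$ be the largest number of $m$-cycles in an $n$-vertex graph with no cycle of length $2k$. Chen and Deng determined $\ex(n,C_6,C_8)$ for large $n$, and Han and Chen extended their theorem to all even $m<2k$. For odd $m\ge5$ only the order of magnitude was known. We prove that for all $k\ge3$, all $4\le m\le 2k-2$ and all sufficiently large $n$, the unique extremal graph is
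\[
  K_{k-1}\vee(K_2\cup I_{n-k-1}).
\]
This graph is not extremal for any other $m$. The main new ingredient is a sharp inequality for weighted paths in a $C_k$-free graph whose cliques carry the weights. We also obtain the asymptotics of $\ex(n,C_m,C_6)$ for $m=5$ and for every even $m\ge8$.
\end{abstract}

\noindent\textbf{Keywords.} generalized Tur\'an number; odd cycle; even cycle; stability; exact extremal graph.

\noindent\textbf{2020 Mathematics Subject Classification.} 05C35, 05C38.

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest size of an $n$-vertex graph that has no subgraph isomorphic to $H$. Its generalized version $\ex(n,F,H)$ maximizes, over the same graphs $G$, the number $\N(F,G)$ of copies of $F$. Alon and Shikhelman~\cite{AS} began the systematic study of this function, and Gerbner and Palmer~\cite{GP} survey the area. We consider the case in which $F$ is a cycle and $H$ is an even cycle.

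The exponents are known. By results of Gishboliner and Shapira~\cite{GS} and, for even $m$, of Gerbner, Gy\H{o}ri, Methuku and Vizer~\cite{GGMV},
\[
  \ex(n,C_m,C_{2k})=\Theta\bigl(n^{\lfloor m/2\rfloor}\bigr)\qquad(k\ge3,\ m\ge4,\ m\ne2k).
\]
For even $m<2k$ much more has been proved. Gy\H{o}ri, He, Lv, Salia, Tompkins, Varga and Zhu~\cite{GHL} found $\ex(n,C_4,C_6)$, and Chen and Deng~\cite{CD} showed that $\ex(n,C_6,C_8)=6\binom{n-3}{3}+12(n-5)$ for large $n$. Liu and Wu~\cite{LW} then obtained the leading constant for all even $m<2k$, and Han and Chen~\cite{HC} obtained the exact value and the extremal graph.

For odd $m$, exact results are available under the stronger assumption that all cycles of length at least $2k$ are absent; see Zhu, Gy\H{o}ri, He, Lv, Salia and Xiao~\cite{ZGH} and Zhao and Wang~\cite{ZW}. When only $C_{2k}$ is forbidden, we know of no odd $m\ge5$ for which even the leading constant had been found. The even case rests on the fact that one alternating side of the counted cycle is itself a cycle in an auxiliary graph of large codegrees. An odd cycle gives only a path there, and this path may run through many different cliques. Moreover, edges between vertices of small degree now affect the leading term.

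We settle both parities, for every $k$. Write $I_t$ for the edgeless graph on $t$ vertices, $\vee$ for the join, and $(x)_j=x(x-1)\cdots(x-j+1)$. Put
\[
  H_{n,k}:=K_{k-1}\vee(K_2\cup I_{n-k-1}).
\]

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $4\le m\le2k-2$. For all sufficiently large $n$,
\[
  \ex(n,C_m,C_{2k})=\N(C_m,H_{n,k}),
\]
and $H_{n,k}$ is the only extremal graph up to isomorphism.
\end{theorem}

A cycle of $H_{n,k}$ has at most $k$ vertices outside $K_{k-1}$, so $H_{n,k}$ is $C_{2k}$-free. Separating the cycles that use the edge of $K_2$ from those that do not gives
\begin{equation}\label{eq:count}
\begin{split}
  \N(C_m,H_{n,k})={}&\sum_{0\le i\le m/2}\frac{(k-1)_{m-i}}{2(m-i)}\binom{m-i}{i}(n-k+1)_i\\
  &+\sum_{0\le i\le (m-3)/2}(k-1)_{m-2-i}\binom{m-3-i}{i}(n-k-1)_i .
\end{split}
\end{equation}
Thus $\ex(n,C_{2\ell+1},C_{2k})=\bigl(\frac12(k-1)_{\ell+1}+o(1)\bigr)n^\ell$ for $2\le\ell\le k-2$. For example, $\ex(n,C_5,C_8)=3(n-1)(n-4)$ for large $n$.

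The range of $m$ cannot be enlarged. The graph $H_{n,k}$ has $O(n)$ triangles, while $\ex(n,C_3,C_{2k})$ is superlinear~\cite{GS}. It has $O(n^{k-2})$ cycles of length $2k-1$ and no longer cycles. For these longer lengths we prove the following.

\begin{theorem}\label{thm:other}
\leavevmode
\begin{enumerate}
\item[(i)] For every $k\ge3$ we have $\ex(n,C_{2k-1},C_{2k})\ge\bigl(\frac14(k-2)!+o(1)\bigr)n^{k-1}$. Equality holds for $k=3$.
\item[(ii)] For every $\ell\ge4$ we have $\ex(n,C_{2\ell},C_6)=(1+o(1))(n/\ell)^\ell$.
\end{enumerate}
\end{theorem}

We conjecture that equality holds in (i) for all $k$, but we have not proved this.

The even case of Theorem~\ref{thm:main} is the theorem of Han and Chen~\cite{HC}. We include its proof because it takes only a few extra lines. The plan of proving stability and then absorbing the exceptional vertices follows~\cite{CD,HC}. The clique insertion argument of Lemma~\ref{lem:insert} comes from~\cite{LW}. Weighted cycle problems of the kind we meet were introduced for planar graphs by Cox and Martin~\cite{CM}, and bounding weighted paths greedily with the AM--GM inequality is a device used by Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu~\cite{LGH}.

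Section~2 reduces the problem to weighted cliques on a bounded set of hubs, proves the path inequality, and deduces stability. Section~3 absorbs the exceptional vertices and proves Theorem~\ref{thm:main}. Section~4 proves Theorem~\ref{thm:other}.

\section{The hub decomposition}

In this section $k\ge3$, $4\le m\le2k-1$ and $\ell=\lfloor m/2\rfloor$. The graph $G$ is $C_{2k}$-free and has degrees $d_1\ge\dots\ge d_n$. Constants in $O(\cdot)$ depend only on $k$ and $m$. We need three published results.

\begin{theorem}[Bondy--Simonovits~\cite{BS}; Naor--Verstra\"ete~\cite{NV}]\label{thm:edges}
A $C_{2k}$-free graph on $p$ vertices has $O(p^{1+1/k})$ edges. A $C_{2k}$-free bipartite graph with parts of sizes $p\le n$ has $O\bigl((pn)^{(k+1)/(2k)}+n\bigr)$ edges if $k$ is odd, and $O\bigl(p^{(k+2)/(2k)}n^{1/2}+n\bigr)$ edges if $k$ is even.
\end{theorem}

\begin{theorem}[see Pikhurko~\cite{Pik}]\label{thm:levels}
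Let $V_i$ be the set of vertices at distance $i$ from a fixed vertex of a $C_{2k}$-free graph $G$. For $1\le i\le k-1$, neither $G[V_i]$ nor $G[V_i,V_{i+1}]$ contains a bipartite subgraph of minimum degree at least $k$.
\end{theorem}

\begin{theorem}[Li~\cite{Li}]\label{thm:li}
Every graph has a family of paths in which each edge is used exactly twice and each vertex occurs exactly twice as an end. (A one-vertex path has two equal ends.)
\end{theorem}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] $\sum_{j\le i}d_j=O(n+i^{3/4}n^{2/3})$ for all $i$, and $\sum_{i>r}d_i^2=O\bigl(n^2/(r+1)+n^{11/6}\bigr)$ for all $r\ge0$.
\item[(ii)] Each ball of radius $k-1$ induces a subgraph that can be oriented with outdegrees $O(1)$.
\item[(iii)] There are $O(d(a)^\ell)$ closed walks of length $m$ through a vertex $a$ on which all degrees are at most $d(a)$. In particular, $\N(C_m,G)=O(n^\ell)$.
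\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:edges} to the edges inside, and to the edges leaving, the set of the first $i$ vertices. This gives the first bound in (i). Hence $d_i=O(n/i+n^{2/3}i^{-1/4})$, which gives the second.

By Theorem~\ref{thm:levels}, every subgraph of the ball has average degree $O(1)$. So the ball is $O(1)$-degenerate, and (ii) follows.

A walk as in (iii) stays in the ball of radius $k-1$ about $a$. Orient this ball by (ii), and call a step \emph{backward} if it goes against the orientation. In one of its two directions the walk has at most $\ell$ backward steps. A forward step has $O(1)$ options, and a backward step from $v$ has at most $d(v)$. This proves the first claim. Summing over $a$ and using (i) proves the second.
\end{proof}

We work with a sequence of graphs $G$ with $n\to\infty$. After passing to a subsequence, $d_i/n$ tends to a limit $p_i$ for every $i$, and $\sum_ip_i=O(1)$ by Lemma~\ref{lem:basic}(i). Fix $\eta>0$ and choose $r\ge1/\eta$ with $\sum_{i>r}p_i<\eta$. The first $r$ vertices form the set $L$ of \emph{hubs}, and the others are \emph{ordinary}. For large $n$, the hubs have degree sum $O(n)$, and any bounded number of ordinary vertices have degree sum at most $\eta n$. Terms $o(\cdot)$ refer to $n\to\infty$ with $\eta$ and $r$ fixed.

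The \emph{type} of an ordinary vertex $v$ is $S_v:=N(v)\cap L$. The \emph{pattern} of a path in $G-L$ is its sequence of types. A pattern is \emph{abundant} if $2k$ disjoint paths of $G-L$ have it. For each non-abundant pattern with at most $2k$ terms, take a maximal family of disjoint paths with that pattern. Let $Z$ be the set of all their vertices, and put $V':=V(G)\setminus(L\cup Z)$. Then $|Z|$ is bounded in terms of $k$ and $r$, and
\begin{equation}\label{eq:abundant}
  \text{every path of $G[V']$ with at most $2k$ vertices has an abundant pattern.}
\end{equation}

From now on, ``type'' means the type of a vertex in $V'$. Let $x_Sn$ be the number of vertices of type $S$ in $V'$, so $\sum_Sx_S\le1$. Let $F$ be the graph on $L$ in which two hubs are adjacent if some type contains both. The ends of each edge of $F$ have at least $2k$ ordinary common neighbors, so $F$ is $C_k$-free. Types are cliques of $F$ and therefore have size at most $k-1$. Put
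\[
  x^*:=\max\{x_S:|S|=k-1\},
\]
with $x^*=0$ if there is no such type.

\begin{lemma}\label{lem:forms}
All but $(O(\eta)+o(1))n^\ell$ copies of $C_m$ in $G$ have one of the forms
\begin{align*}
  \mathrm{(E)}\quad&a_1v_1a_2v_2\cdots a_\ell v_\ell a_1,\\
  \mathrm{(I)}\quad&a_0v_1a_1\cdots v_\ell a_\ell a_0,\\
  \mathrm{(II)}\quad&a_0v_1a_1\cdots v_{\ell-1}a_{\ell-1}zya_0,
\end{align*}
where $a_i\in L$ and $v_i,y,z\in V'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i) and (iii), at most $(O(\eta)+o(1))n^\ell$ cycles avoid $L$. Count any other cycle from a hub $a$ of largest degree on it, as in the proof of Lemma~\ref{lem:basic}(iii). Cycles with fewer than $\ell$ backward steps, or with a backward step ending at a hub, number $o(n^\ell)$. Cycles with a backward step starting at an ordinary vertex number $\sum_{a\in L}O(d(a)^{\ell-1}\eta n)=O(\eta)n^\ell$. Each remaining cycle has $\ell$ steps from a hub to an ordinary vertex, all in the same direction. These steps are disjoint and miss at most one vertex. So the cycle has one of the three forms, except that it may meet $Z$.

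By Lemma~\ref{lem:basic}(ii), there are $O(n)$ choices for $yz$ in (II) once $a_0$ is given. Hence only $o(n^\ell)$ cycles have some $v_i\in Z$ or have $y,z\in Z$. Finally, suppose that exactly one of $y,z$, and no $v_i$, lies in $Z$. There are at most $\eta n$ choices for the edge $yz$. Going round the cycle from its end in $V'$, we have at most $k-1$ choices for each hub and at most $n$ for each $v_i$. This gives $O(\eta)n^\ell$ cycles.
\end{proof}

\begin{lemma}\label{lem:insert}
Take a cycle of $F$ of length at most $k$, together with cliques of $F$ that contain distinct edges of this cycle. Their union has at most $k-1$ vertices. The same bound holds for the union of two cliques with two common vertices.
\end{lemma}

\begin{proof}
Any new vertices of a clique can be inserted into its edge of the cycle. If the union had at least $k$ vertices, we could insert until the length is exactly $k$. For the second statement, start from the common edge taken twice.
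\end{proof}

\subsection{Even cycles}

\begin{lemma}\label{lem:even}
If $m=2\ell$, then at most $\frac1{2\ell}\bigl((k-1)_\ell-(1-x^*)\bigr)n^\ell$ cycles have form \textup{(E)}.
\end{lemma}

\begin{proof}
Each such cycle can be written in $2\ell$ ways. Fix the types of $v_1,\dots,v_\ell$. If $a_1,\dots,a_\ell$ can be chosen at all, then by Lemma~\ref{lem:insert} these types lie in a common set of at most $k-1$ hubs. So there are at most $(k-1)_\ell$ choices. Equality forces all the types to be the same $(k-1)$-set, and this happens for at most $x^*n^\ell$ sequences $(v_1,\dots,v_\ell)$.
\end{proof}

\subsection{Cores}

In this and the next two subsections, $m=2\ell+1\le2k-3$. Put $\kappa:=k-2$, so that $2\le\ell\le\kappa$.

A clique $C$ of $F$ is \emph{large} if $c:=k-1-|C|$ satisfies $4c\le\kappa-1$. Fix a maximal family of large cliques that pairwise share at most one vertex, and call its elements \emph{cores}. For a core $C$, let
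\[
  W(C):=C\cup\{v\in L:\ v\text{ has at least }c+2\text{ neighbors in $C$ in the graph }F\}.
\]
An \emph{extension} of $C$ is a set $X\supseteq C$ such that $|X|\le k-1$ and $F[X]$ is 2-connected.

\begin{lemma}\label{lem:core}
Let $C$ be a core and $W=W(C)$.
\begin{enumerate}
\item[(i)] $W$ is an extension of $C$.
\item[(ii)] Extensions of distinct cores share at most one vertex.
\item[(iii)] Let $P$ be a path of $F$ with at most $k-1$ vertices, with both ends in $W$, and with some edge inside $W$. If a clique $S$ contains an edge of $P$, then $C\cup V(P)\cup S$ is an extension of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{ear} is a path of $F$ with both ends in $C$, with at least one inner vertex, and with no inner vertex in $C$. We first prove the following claim.

\smallskip
$(*)$ \emph{If some ears, each with at most $k$ vertices, form a linear forest, then they have at most $c$ inner vertices in total.}
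\smallskip

If the forest has at most $k$ vertices, link its components into a cycle by edges of $C$ and apply Lemma~\ref{lem:insert}. In particular, each ear has at most $c$ inner vertices. Now take a minimal counterexample, and let its shortest ear have $p$ inner vertices, where $1\le p\le c$. By minimality there are at most $c+p$ inner vertices, and hence at most $c/p+1$ ears. So the forest has at most $c+p+2c/p+2\le3c+3\le k$ vertices. This is the case already treated, and $(*)$ follows.

(i) Suppose that $W\setminus C$ contains $c+1$ vertices. We turn them one at a time into ears with one inner vertex, keeping a linear forest. Orient each component of the current forest as a directed path. At most $c$ vertices of $C$ have an incoming edge, so the next vertex has two neighbors in $C$ with no incoming edge. Each of the two is unused or starts a component, so we may join the new vertex to both. The final forest contradicts $(*)$. Thus $|W|\le k-1$, and $F[W]$ is clearly 2-connected.

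(ii) Suppose that extensions $X$ of $C$ and $X'$ of $C'$ share two vertices, and put $c'=k-1-|C'|$. Then $F[X\cup X']$ is 2-connected, so it contains two disjoint $C$--$C'$ paths. Together with an edge of $C$ and an edge of $C'$, they form a cycle of length at most $c+c'+4\le k$. But $|C\cup C'|\ge|C|+|C'|-1\ge k$, contrary to Lemma~\ref{lem:insert}.

(iii) Fix an edge $e$ of $P$ in $S$. A \emph{segment} of a path is a subpath between consecutive vertices of $W$. Since $P$ has an edge inside $W$, each of its segments has at most $k-2$ vertices. A segment is an edge of $C$, or it is an ear, or it becomes an ear when its ends outside $C$ are joined to suitable vertices of $C$. This ear has at most $k$ vertices. By Lemma~\ref{lem:insert}, every segment therefore has at most $c$ vertices outside $C$, and for the segment containing $e$ this remains true after adding $S$.

Insert all of $S\setminus V(P)$ into $e$, obtaining a path $P^+$. Each segment of $P^+$ has at most $c$ vertices outside $C$. We claim that $P^+$ itself has at most $c$. Otherwise, take a shortest subpath $P^*$ with ends $a,b\in W$ and more than $c$ vertices outside $C$. It has an inner vertex in $W$, so by minimality it has at most $2c$ vertices outside $C$. All ears formed below thus have at most $2c+2\le k$ vertices.

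If $P^*$ misses $C$, joining $a$ and $b$ to distinct vertices of $C$ contradicts $(*)$. Otherwise, orient $P^*$ from $a$ to $b$ and delete its edges inside $C$. By $(*)$, the resulting linear forest contains at most $c$ ears, so at most $c+1$ vertices of $C$ have an incoming edge. If $a\notin C$, join $a$ to a neighbor in $C$ with no incoming edge. We still have a linear forest, and by $(*)$ it still has at most $c$ ears. If $b\notin C$, reorient the forest so that $b$ starts its component, and treat $b$ in the same way. Now every vertex of $P^*$ outside $C$ is an inner vertex of an ear in the forest, contradicting $(*)$.

Hence $|C\cup V(P^+)|\le k-1$. This set induces a 2-connected graph, since each of its vertices outside $C$ lies on an ear within the set.
\end{proof}

A type $S$ with $|S|\ge2$ is \emph{attached} to a core $C$ if it lies in an extension of $C$. By Lemma~\ref{lem:core}(ii), this core is unique. An attached type is a \emph{member} if $S\subseteq W(C)$, and a \emph{guest} otherwise. All remaining types are \emph{free}. Put $u_S:=\max\{|S|-1,0\}$.

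A guest has a vertex outside $W(C)$, so $|S\cap C|\le c+1$ and $|S\setminus C|\le c$. A large type shares two vertices with some core $C$, so by Lemma~\ref{lem:insert} it is attached to $C$. Therefore
\begin{equation}\label{eq:sizes}
  u_S\le\frac{\kappa-1}{2}\ \text{ for guests},\qquad u_S\le\frac{3\kappa}{4}\ \text{ for free types}.
\end{equation}
Guests require $c\ge1$, so they occur only when $\kappa\ge5$.

We divide the mass of each type between its core and a common reserve. Put $\psi_S:=1-u_S/\kappa$ for attached types and $\psi_S:=1$ for free types, and define
\[
  M_C:=\sum_{S\text{ attached to }C}\frac{u_S}{\kappa}\,x_S,\qquad M_0:=\sum_S\psi_Sx_S.
\]
Then $M_0+\sum_CM_C\le1$.

\subsection{Edges between ordinary vertices}

Let $R$ be the graph on $V'$ consisting of those edges $yz$ of $G$ for which there are distinct hubs $a\in S_y$ and $b\in S_z$. Every edge $yz$ in (II) belongs to $R$. Give it the weight $w(yz):=\min\{|S_y|,|S_z|\}$. Put $\lambda_S:=2$ if $k=4$, or if $k=6$ and $|S|=4$. Put $\lambda_S:=3$ in all other cases.

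\begin{lemma}\label{lem:R}
We have $2w(R)\le n\sum_S\lambda_S(\kappa-u_S)x_S$.
\end{lemma}

\begin{proof}
Let $P$ be a path of $R$ with at least one edge, and let $s$ be the largest size of a type on $P$. We show that
\begin{equation}\label{eq:wP}
  w(P)\le3(k-1-s),\quad\text{and}\quad w(P)\le2(k-1-s)\ \text{ if $s=1$ or $s$ is even}.
\end{equation}

Take a cyclic sequence $y_1,\dots,y_h$ of vertices of $P$, where $h\ge2$ and repetitions are allowed. Suppose that there are distinct hubs $b_i\in S_{y_i}$. Then
\begin{equation}\label{eq:zigzag}
  2h+\sum_i\operatorname{dist}_P(y_i,y_{i+1})\ne2k .
\end{equation}
Indeed, in the case of equality, \eqref{eq:abundant} provides disjoint paths with the patterns of the subpaths from $y_i$ to $y_{i+1}$. The hubs $b_i$ link them into a $C_{2k}$.

Suppose that $s\ge2$, and let $v$ be a vertex of $P$ with $|S_v|=s$. Let $D_i^-$ and $D_i^+$ be the largest distances from $v$ to a vertex with a type of size at least $i$, on the left and on the right of $v$. We regard $v$ as lying on both sides. With $h'=2\lfloor s/2\rfloor$, we claim that
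\begin{equation}\label{eq:alternate}
  D_1^-+D_2^++D_3^-+\dots+D_{h'}^+\le k-1-s .
\end{equation}
If not, we can choose $i_0$ and vertices $y_1,\dots,y_{h'}$, alternately on the left and on the right, whose distances from $v$ add up to $k-s$, as follows. We take $y_i=v$ for $i<i_0$, we let $y_i$ realize the $i$th term of \eqref{eq:alternate} for $i>i_0$, and we let $y_{i_0}$ make up the balance. If $s$ is odd, append $y_s=v$. Distinct hubs can be chosen greedily, first for $y_{i_0},y_{i_0+1},\dots,y_{h'}$ and then for the copies of $v$. The left side of \eqref{eq:zigzag} is then $2s+2(k-s)=2k$, a contradiction.

Adding \eqref{eq:alternate} to its mirror image gives $\sum_{i\le h'}(D_i^-+D_i^+)\le2(k-1-s)$. At most $D_i^-+D_i^+$ edges of $P$ have weight at least $i$, and these bounds do not increase with $i$. This proves \eqref{eq:wP} for even $s$. For odd $s\ge3$, the one missing term is at most $2(k-1-s)/h'\le k-1-s$.

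Now let $s=1$, and suppose that $P$ contains a subpath $z_0z_1\cdots z_{2k-4}$. By \eqref{eq:zigzag} with $h=2$, the vertices $z_0,z_{k-2},z_{2k-4}$ have the same type $\{a\}$. By the definition of $R$, the vertex $z_1$ has a type $\{b\}$ with $b\ne a$. Disjoint copies of $z_0z_1$ and $z_1\cdots z_{2k-4}$ form a $C_{2k}$ with $a$ and $b$. Hence $w(P)<2k-4$, which completes the proof of \eqref{eq:wP}.

By \eqref{eq:wP}, every path of $R$ with an end of type $S$ has weight at most $\lambda_S(\kappa-u_S)$. Apply Theorem~\ref{thm:li} to $R$, and bound the weight of each path by the average of the bounds at its two ends. Summing over the paths proves the lemma.
\end{proof}

\subsection{Odd cycles}

A \emph{route} with $j\le\kappa$ steps is a sequence $(a_0,S_1,a_1,\dots,S_j,a_j)$ of distinct hubs $a_i$ and types $S_i\supseteq\{a_{i-1},a_i\}$. Its weight is $x_{S_1}\cdots x_{S_j}$. A core $C$ is \emph{active} if some $S_i$ is a member of $C$. Its \emph{span} is then the part of the route from the first to the last vertex of $W(C)$. By Lemma~\ref{lem:core}(iii), each type used in this span lies, together with all vertices of the span, in an extension of $C$. By Lemma~\ref{lem:core}(ii), distinct spans have no common step. Steps that lie in no span are \emph{outer}; their types are not members. The \emph{profile} of a route records the number of outer steps and the length $j_C$ of each span, with $j_C=0$ for inactive cores.

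We bound the total weight of a family of routes by revealing one step at a time. At each stage, a choice $(S,v)$ of a type and a new vertex has weight $x_S$, and it is \emph{available} if it can be completed to a route in the family. By induction on the number of stages, the total weight is at most the maximum, over all routes in the family, of the product of the total weights available at its stages. The next two lemmas bound the factors of this product.

\begin{lemma}\label{lem:span}
If a span of $C$ of length $j$ is revealed from either end, then the product of the available weights at its steps is at most $(\kappa)_jM_C^j$.
\end{lemma}

\begin{proof}
Let $b_0,\dots,b_j$ be its vertices in the order revealed, and let $f_i$ be the weight available at $b_i$. A type $S$ available at $b_i$ is attached to $C$, contains $b_i$, and satisfies $|S\cup\{b_0,\dots,b_i\}|\le k-1$. Suppose that $S$ is available at the indices $i_1<\dots<i_\rho\le j-1$, and write $u=u_S$. At the index $i_p$ it offers at most $\min\{\kappa-i_p,\,u+1-p\}$ new vertices. Since $\kappa-i_p\ge\kappa-j+\rho+1-p$, the ratio of this number to $\kappa-i_p$ is at most
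\[
  \min\Bigl\{1,\frac{u+1-p}{\kappa-j+\rho+1-p}\Bigr\}\le\frac{u}{\kappa-j+\rho}.
\]
These $\rho$ ratios add up to at most $\rho u/(\kappa-j+\rho)\le ju/\kappa$. Hence $\sum_{i<j}f_i/(\kappa-i)\le jM_C$, and the AM--GM inequality finishes the proof.
\end{proof}

Put $\theta:=9/8$ if $\kappa=3$, $\theta:=4/3$ if $\kappa=4$, and $\theta:=1$ otherwise.

\begin{lemma}\label{lem:outer}
If $\tau\le\kappa-1$ outer steps are revealed in the forward direction, each from a known vertex, then the product of their available weights is at most $\theta\,(\kappa-1)_\tau M_0^\tau$.
\end{lemma}

\begin{proof}
We may assume that $\tau\ge1$. The steps start at distinct vertices, and a revealed vertex cannot be chosen again. So over the $\tau$ steps a type $S$ offers at most $\tau h_\tau(u_S)$ choices, where
\[
  h_\tau(u):=\frac1\tau\sum_{i=0}^{\tau-1}\max\{u-i,0\}.
\]
By the AM--GM inequality, it suffices to show that every guest or free type satisfies
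\begin{equation}\label{eq:h}
  h_\tau(u_S)\le\psi_S\bigl(\theta(\kappa-1)_\tau\bigr)^{1/\tau}.
\end{equation}

If $\kappa\le4$, then $S$ is free and $u_S\le\kappa-1$. For $\tau=1,\dots,\kappa-1$, the values of $h_\tau(\kappa-1)^\tau$ are $1$ when $\kappa=2$; $2,\frac94$ when $\kappa=3$; and $3,\frac{25}4,8$ when $\kappa=4$. This gives \eqref{eq:h}.

Let $\kappa\ge5$. We have $(\tau!)^{1/\tau}\ge(\tau+2)/3$, directly for $\tau\le8$ and from $\tau!\ge((\tau+1)/e)^\tau$ for $\tau\ge9$. As the geometric mean is superadditive,
\[
  \bigl((\kappa-1)_\tau\bigr)^{1/\tau}\ge\kappa-1-\tau+(\tau!)^{1/\tau}\ge\varphi(\tau):=\kappa-1-\tfrac23(\tau-1).
\]
We check that $h_\tau(u)\le\psi_S\varphi(\tau)$, where $u=u_S\ge1$. For $\tau\le u$ we have $h_\tau(u)=u-(\tau-1)/2$. For $\tau\ge u$, the quantity $\tau h_\tau(u)=u(u+1)/2$ is constant and $\tau\varphi(\tau)$ is concave. So it is enough to consider $\tau\le u$ and $\tau=\kappa-1$, and in the latter case $\tau\varphi(\tau)=(\kappa^2-1)/3$.

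For a guest, \eqref{eq:sizes} gives $\psi_S\ge\frac12$, $u\le(\kappa-1)/2$ and $u(u+1)\le(\kappa^2-1)/4$. These settle both cases. For a free type, the two cases follow from
\[
  7u\le6\kappa-5\qquad\text{and}\qquad u(u+1)\le\tfrac23(\kappa^2-1).
\]
These inequalities hold for all real $0\le u\le3\kappa/4$ when $\kappa\ge8$. They also hold for $(\kappa,u)=(5,3),(6,4),(7,5)$, which are the largest values allowed by \eqref{eq:sizes} when $5\le\kappa\le7$.
\end{proof}

One outer step will be revealed with both ends unknown. We bound it together with the edges of $R$.

\begin{lemma}\label{lem:opening}
Let $\Omega:=2w(R)/n+\sum_Su_S(u_S+1)x_S$, where the sum is over guests and free types. Then $\theta\,\Omega\le(\kappa+\frac23)\kappa M_0$.
\end{lemma}

\begin{proof}
Write $u=u_S$. By Lemma~\ref{lem:R}, $\Omega\le\sum_Sg_Sx_S$, where $g_S=\lambda_S(\kappa-u)$ for members and $g_S=u(u+1)+\lambda_S(\kappa-u)$ for other types. For $\kappa=2,3,4$ there are no guests, and substitution gives $g_S\le4\psi_S$, $g_S\le9\psi_S$ and $g_S\le14\psi_S$, respectively. Each of these suffices.

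For $\kappa\ge5$ we show that $g_S\le\kappa^2\psi_S$. For a member, $g_S=3\kappa\psi_S$. For a guest, \eqref{eq:sizes} gives $g_S\le(u+3)(\kappa-u)\le\kappa^2\psi_S$. For a free type, $g_S$ is convex in $u$ and is at most $\kappa^2$ at $u=0$ and at $u=\kappa-1$.
\end{proof}

We can now prove the path inequality.

\begin{lemma}\label{lem:odd}
If $m=2\ell+1\le2k-3$, then the number of cycles of forms \textup{(I)} and \textup{(II)} is at most
\[
  \frac{(k-2)_\ell}{2}\Bigl(k-1-\frac{1-x^*}{3\kappa}\Bigr)n^\ell .
\]
\end{lemma}

\begin{proof}
A cycle of form (I), taken in either direction, gives a route with $\ell$ steps. For each edge $yz$ of $R$, fix the names of its ends so that $|S_y|\le|S_z|$. A cycle of form (II) is determined by one of $w(R)$ choices of $(yz,a_0)$, a route with $\ell-1$ steps from $a_0$, and the vertices $v_i$. We count the choice of $(yz,a_0)$ as an additional outer step, of total weight $2w(R)/n$. Twice the number of cycles is then at most $n^\ell$ times the total weight of these two kinds of routes.

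Fix a profile with $t$ outer steps, so that $t+\sum_Cj_C=\ell$. Put
\[
  \Pi:=(\kappa)_tM_0^t\prod_C(\kappa)_{j_C}M_C^{j_C},\qquad
  \pi:=\frac{\ell!}{t!\prod_Cj_C!}\,M_0^t\prod_CM_C^{j_C}.
\]
For $a+b\le\kappa$ we have $(\kappa)_a(\kappa)_b\le\binom{a+b}{a}(\kappa)_{a+b}$. Indeed, $(\kappa)_b/(\kappa-a)_b$ is nonincreasing in $\kappa$ and equals $\binom{a+b}a$ at $\kappa=a+b$. Repeated use of this inequality gives
\begin{equation}\label{eq:multi}
  \Pi\le(\kappa)_\ell\,\pi .
\end{equation}

The profile tells us which kind of step to reveal next. Suppose that we move forward and are at a vertex $v$, having just completed an outer step or a span. If $v\in W(C)$ for an active core $C$ whose span is not yet revealed, then this span contains $v$ but not the preceding step, so it starts at $v$. There is at most one such $C$, since spans have no common step. If there is none, the next step, if any, is outer. The same reasoning applies when we move backward.

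\smallskip
\emph{Case 1: $t\ge1$.} For form (I), reveal the first outer step with both of its ends. Then reveal the spans before it, moving backward, and then the rest of the route, moving forward. For form (II), reveal the additional outer step and move forward from $a_0$. The opening choices for the two forms have combined weight at most $\Omega$. By Lemmas~\ref{lem:span}--\ref{lem:opening}, the total weight is at most
\[
  \Omega\cdot\theta(\kappa-1)_{t-1}M_0^{t-1}\prod_C(\kappa)_{j_C}M_C^{j_C}
  \le(\kappa+\tfrac23)\Pi\le(\kappa+\tfrac23)(\kappa)_\ell\,\pi .
\]

\emph{Case 2: $t=0$ and there are $q\ge2$ active cores.} Fix an active core $C$. Reveal a core $C'$ whose span is next to that of $C$, and which of the two comes first. There are at most $2(q-1)$ options. The two spans meet at the unique vertex of $W(C)\cap W(C')$, and we reveal the route in both directions from there. The total weight is at most $2(q-1)\Pi$.

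We claim that this is at most $\kappa(\kappa)_\ell\,\pi$. If $2(q-1)\le\kappa$, use \eqref{eq:multi}. Otherwise at least two spans have length one. Combining their two factors $\kappa$ first improves \eqref{eq:multi} by the factor $\kappa/(2(\kappa-1))$. Since $q\le\kappa$, the claim follows.

\smallskip
\emph{Case 3: $t=0$ and $C$ is the only active core.} There are at most $|W(C)|\le\kappa+1$ choices for $a_0$. So the total weight is at most $(\kappa+1)(\kappa)_\ell\,\pi$, and here $\pi=M_C^\ell$.

\smallskip
By the multinomial theorem, the numbers $\pi$ sum to at most $1$. Hence the weight of all routes is at most
\[
  (\kappa)_\ell\Bigl(\kappa+\frac23+\frac13\sum_CM_C^\ell\Bigr)\le(\kappa)_\ell\Bigl(\kappa+\frac23+\frac13\max_CM_C\Bigr),
\]
where an empty maximum is $0$. A type of size $k-1$ attached to $C$ is an extension of $C$, so it contains $C$. By Lemma~\ref{lem:insert} there is at most one such type. Every other type attached to $C$ has $u_S\le\kappa-1$. Thus $M_C\le1-(1-x^*)/\kappa$, and the lemma follows.
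\end{proof}

The two counting lemmas yield stability for both parities.

\begin{lemma}\label{lem:stability}
Let $4\le m\le2k-2$ and $\delta>0$. If $n$ is sufficiently large and $\N(C_m,G)\ge\N(C_m,H_{n,k})$, then some $k-1$ vertices of $G$ have at least $(1-\delta)n$ common neighbors.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. Then $x^*\le1-\delta$ for every choice of $\eta$. By \eqref{eq:count}, the leading coefficient of $\N(C_m,H_{n,k})$ is $(k-1)_\ell/(2\ell)$ for even $m$ and $(k-1)_{\ell+1}/2$ for odd $m$. Lemmas~\ref{lem:forms}, \ref{lem:even} and~\ref{lem:odd} therefore give
\[
  \N(C_m,H_{n,k})-\N(C_m,G)\ge\bigl(\gamma\delta-O(\eta)-o(1)\bigr)n^\ell,
\]
where $\gamma>0$ depends only on $k$ and $m$. For small $\eta$ this is a contradiction.
\end{proof}

\section{Absorbing defects and the exact count}

In this section $4\le m\le2k-2$ and $\ell=\lfloor m/2\rfloor$. Let $G$ be $C_{2k}$-free, and let $A$ be a set of $k-1$ vertices whose common neighborhood $B$ has at least $3k$ vertices. Put
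\[
  Q:=V(G)\setminus(A\cup B),\qquad q:=|Q|,\qquad A_v:=N(v)\cap A .
\]
An \emph{$h$-link} is a path of length $h$ between distinct vertices of $A$ with no inner vertex in $A$. Let $T$ be the number of 3-links.

\begin{lemma}\label{lem:links}
The graph $G[B]$ has at most one edge, and each vertex of $Q$ has at most one neighbor in $B$. If $k\ge4$, then
\[
  T\le(k-1)(k-2)+(k-1)q .
\]
\end{lemma}

\begin{proof}
Any two vertices of $A$ are joined by many 2-links through $B$. A 4-link and $k-2$ such 2-links would form a $C_{2k}$, so there is no 4-link. Hence no vertex outside $A$ has two neighbors in $B$. Two disjoint edges in $B$ would give two 3-links, which form a $C_{2k}$ with $k-3$ further 2-links. This proves the first sentence. In the same way, if $k\ge4$, then
\begin{equation}\label{eq:same}
  \text{two 3-links with disjoint middle edges have the same pair of ends.}
\end{equation}

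Let $J$ be the graph formed by the middle edges of the 3-links. If $yzy'$ is a path in $J$, then $A_y$ and $A_{y'}$ are the same singleton, since there is no 4-link. In particular, $y,y'\in Q$. We consider the components of $J$.

In a star with at least two leaves, every leaf lies in $Q$, and its edge carries at most $k-2$ links.

In any other component with at least three vertices, every vertex has a neighbor of degree at least two. So every $A_v$ is a singleton, the component lies in $Q$, and each edge carries one link. A path on $2k-1$ vertices in it would have ends with a common neighbor in $A$, giving a $C_{2k}$. By the Erd\H{o}s--Gallai theorem~\cite{EG}, the component has at most $(2k-3)/2$ edges per vertex.

The remaining components are single edges. If there is only one, it carries at most $(k-1)(k-2)$ links. If there are several, then by \eqref{eq:same} all their links have the same pair of ends. Each such edge then carries at most two links and lies in $Q$, because a middle edge meeting $B$ carries links with at least $k-2\ge2$ different pairs of ends.

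Adding these estimates proves the bound on $T$.
\end{proof}

\begin{lemma}\label{lem:absorb}
There is $\delta>0$, depending only on $k$ and $m$, such that if $n$ is sufficiently large and $0<q\le\delta n$, then $\N(C_m,G)<\N(C_m,H_{n,k})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:links}, we can partition $V(G)\setminus A$ into sets $U$ and $Y$ so that $Q\subseteq Y$, $2\le|Y|\le2q+2$, and $N(v)=A$ for all $v\in U$. Place a copy $H$ of $H_{n,k}$ on $V(G)$, with dominating clique $A$ and with its extra edge inside $Y$. Every cycle of $G$ that avoids $Y$ is a cycle of $H$.

We first bound the number of $m$-cycles of $G$ that have exactly $s$ vertices in $U$. Those avoiding $A$ lie in $Y$, and there are $O(q^\ell)$ of them by Lemma~\ref{lem:basic}(iii). Cut any other cycle at its vertices in $A$. This produces $s$ 2-links through $U$, together with pieces in $G[A\cup Y]$ of total length $m-2s$. (One piece is closed if the cycle meets $A$ only once.)

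Every edge of these pieces lies in a ball of radius $k-1$ centered in $A$. By Lemma~\ref{lem:basic}(ii), all such edges can be oriented with outdegrees $O(1)$. Degrees in $G[A\cup Y]$ are $O(q)$, and a piece of length $h$ has at most $\lfloor h/2\rfloor$ backward steps in one of its directions. So it can be chosen in $O(q^{\lfloor h/2\rfloor})$ ways, and there are $O(n^sq^{\ell-s})$ cycles in all. The cycles with $s\le\ell-2$ therefore number $O(q^2n^{\ell-2})$.

Every other cycle meeting $Y$ has $s=\ell-1$. Put $\Lambda:=(k-3)_{\ell-2}(|U|)_{\ell-1}$, which has order $n^{\ell-1}$.

If $m$ is even, such a cycle consists of $\ell-1$ links through $U$ and one 2-link through $Y$. Their number is
\[
  \Lambda\sum_{v\in Y}\binom{|A_v|}{2}.
\]
If $m$ is odd, the links through $U$ are completed either by a 2-link through $Y$ and an edge inside $A$, or by a 3-link. The number of these cycles is at most
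\[
  \Lambda\Bigl(\ell(k-1-\ell)\sum_{v\in Y}\binom{|A_v|}{2}+T\Bigr).
\]
Both expressions are exact for $H$, where $|A_v|=k-1$ for all $v\in Y$ and $T=(k-1)(k-2)$.

In $G$, each $v\in Q$ has $|A_v|\le k-2$, so the sum over $Y$ is smaller than in $H$ by at least $(k-2)q$. For odd $m$ we have $k\ge4$ and $\ell(k-1-\ell)\ge k-2$. By Lemma~\ref{lem:links}, the expression in parentheses is then smaller than in $H$ by at least $\bigl((k-2)^2-(k-1)\bigr)q\ge q$. For both parities,
\[
  \N(C_m,H)-\N(C_m,G)\ge q\Lambda-O(q^2n^{\ell-2}).
\]
This is positive when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be extremal, so that $\N(C_m,G)\ge\N(C_m,H_{n,k})$. Take $\delta$ from Lemma~\ref{lem:absorb}, and let $A$ be the set given by Lemma~\ref{lem:stability}. Then $q\le\delta n$, so Lemma~\ref{lem:absorb} forces $q=0$. By Lemma~\ref{lem:links}, $G$ is a subgraph of a copy of $H_{n,k}$, and it contains all edges between $A$ and $B$.

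Every other edge of this copy lies in an $m$-cycle. If $m=2\ell$, use an edge inside $A$, a 3-link, and $\ell-2$ links of length two. If $m=2\ell+1$, use either an edge inside $A$ and $\ell$ links of length two, or a 3-link and $\ell-1$ links of length two. Since $G$ is extremal, no such edge is missing. Hence $G\cong H_{n,k}$.
\end{proof}

\section{Longer cycles}

\begin{proof}[Proof of Theorem~\ref{thm:other}\textup{(i)}]
Take two $(k-1)$-sets $A$ and $B$ with $A\cap B=\{v\}$, and fix $a\in A\setminus\{v\}$. Split the other vertices into sets $X$ and $Y$ of size $n/2+O(1)$. Join $A$ completely to $X$, and join $B$ completely to $Y\cup\{a\}$, omitting the edge $av$.

The two bipartite graphs share only $a$ and $v$. A cycle inside one of them has length at most $2k-2$. Any other cycle consists of an even $a$--$v$ path in the first graph and an odd one in the second. So there is no $C_{2k}$. Classifying the cycles of length $2k-1$ by their number $j$ of vertices in $X$, we find
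\[
  (1+o(1))\Bigl(\frac n2\Bigr)^{k-1}\sum_{j=1}^{k-2}(k-3)_{j-1}(k-2)_{k-1-j}
  =\Bigl(\frac{(k-2)!}{4}+o(1)\Bigr)n^{k-1}
\]
of them, since the $j$th summand equals $(k-2)!\binom{k-3}{j-1}$.

For the upper bound when $k=3$, apply Lemma~\ref{lem:forms} with $m=5$. No cycle has form (II), since two disjoint copies of $yz$ would form a $C_6$ with $a_0$ and $a_1$. Types have size at most two, so a cycle of form (I) is determined by the pair $\{v_1,v_2\}$.

These pairs form a triangle-free graph on $V'$. Indeed, $F$ is triangle-free, so the vertices of a triangle $v_1v_2v_3$ would have distinct types $\{a,b_1\},\{a,b_2\},\{a,b_3\}$, with $b_1,b_2,b_3$ pairwise adjacent in $G$. Then $av_1b_1b_2b_3v_3a$ would be a $C_6$. By Mantel's theorem there are at most $n^2/4$ pairs. Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}\textup{(ii)}]
The lower bound is the construction from~\cite{GGMV}, in which every second vertex of $C_{2\ell}$ is replaced by about $n/\ell$ twins.

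For the upper bound, use the notation of Section~2 with $k=3$. Let $D$ be the adjacency matrix of $G$, and let $D_0$ be that of its subgraph formed by the edges avoiding $L$. Lemma~\ref{lem:basic}, with $m=4$, gives
\[
  \operatorname{tr}D^4=O(n^2),\qquad \operatorname{tr}D_0^4=(O(\eta)+o(1))n^2 .
\]
By H\"older's inequality and the monotonicity of Schatten norms, the number of $2\ell$-cycles with an edge avoiding $L$ is at most
\[
  \operatorname{tr}(D_0D^{2\ell-1})\le(\operatorname{tr}D_0^4)^{1/4}(\operatorname{tr}D^4)^{(2\ell-1)/4}=\bigl(O(\eta^{1/4})+o(1)\bigr)n^\ell .
\]
Every other $2\ell$-cycle has at least $\ell$ hubs, so all but $o(n^\ell)$ of them alternate between $L$ and $V'$. Since types have size at most two, the number of these alternating cycles is at most
\[
  n^\ell\sum_{C_\ell\subseteq F}\ \prod_{e\in E(C_\ell)}x_e .
\]
Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu~\cite{LGH} proved that this sum is at most $\ell^{-\ell}$ for any nonnegative edge weights of total at most $1$. Letting $\eta\to0$ completes the proof.
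\end{proof}

\section*{Declaration on the use of AI}

The arguments and the text of this paper were produced by an AI system.

\end{document}
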